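\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}^{n}}
\newcommand{\trh}{\operatorname{tr}_{g}h}
\newcommand{\pt}{\frac{\partial}{\partial t}}
\newcommand{\Vol}{\operatorname{Vol}}

\begin{document}

\title[Local monotonicity from a single test function]{Local monotonicity formulas for evolving Riemannian manifolds from a single test function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the local monotonicity formula of Ecker, Knopf, Ni,
and Topping. The formula is the ordinary integration by parts identity for the
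heat operator, applied to one explicit function of the kernel. A single
calculation handles smooth and Lipschitz kernels, without smoothing the
heatballs or differentiating the monotone quantity. It also yields the mean
value formula for heat kernels and shows exactly when radii greater than one
are admissible in the original statement.
\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

Let $(\M,g(t))$, $a\leq t\leq b$, be complete Riemannian manifolds evolving
smoothly by
\begin{equation}
\pt g=2h. \label{Flow}
\end{equation}
Many monotone quantities for such flows come from the identity
\begin{equation}
\frac{d}{dt}\int_{\M}u\varphi\,d\mu
=\int_{\M}\Big\{u\,\Big(\pt-\Delta\Big)\varphi
+\varphi\,\Big(\pt+\Delta+\trh\Big)u\Big\}\,d\mu, \label{Global}
\end{equation}
which holds, for instance, for smooth functions when $u$ has compact support in
space.\footnote{The gradient $\nabla$, the Laplacian $\Delta$, and the volume
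form $d\mu$ are always those of $g(t)$.} Usually $u$ is taken to be a positive
kernel $\Psi$, such as a backward heat kernel or Perelman's reduced-volume
density \cite{Perelman}, and the result involves the whole manifold. Ecker,
Knopf, Ni, and Topping \cite{EKNT} found a local counterpart. With
\[
\psi:=\log\Psi,\qquad\psi_{(r)}:=\psi+n\log r,\qquad E_{r}:=\{\psi_{(r)}>0\},
\]
their main result \cite[Theorem~7]{EKNT} computes the change in
$P_{\varphi,\Psi}(r)/r^{n}$ between two radii $r_{0}<r_{1}$, where
\begin{equation}
P_{\varphi,\Psi}(r):=\int_{E_{r}}\big[|\nabla\psi|^{2}-\psi_{(r)}\trh\big]
\varphi\,d\mu\,dt. \label{DefP}
\end{equation}
The difficulty is that nothing is known about the boundaries of the `heatballs'
$E_{r}$, and that $\Psi$ may be only Lipschitz.

Our observation is that the local formula is itself an instance of
(\ref{Global}). We first explain this formally. If $F$ is a function of one
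variable and $G:=F'-F$, the chain rule gives
\begin{equation}
\Big(\pt+\Delta+\trh\Big)F(\psi)
=F'(\psi)\,\mathcal{D}+G'(\psi)|\nabla\psi|^{2}-G(\psi)\trh, \label{Chain}
\end{equation}
where
\[
\mathcal{D}:=\frac{(\pt+\Delta+\trh)\Psi}{\Psi}
=\frac{\partial\psi}{\partial t}+\Delta\psi+|\nabla\psi|^{2}+\trh.
\]
Write $[\alpha]_{+}:=\max\{\alpha,0\}$. For $G(y)=r^{-n}[y+n\log r]_{+}$, the
last two terms of (\ref{Chain}) are exactly the density of
$P_{\varphi,\Psi}(r)/r^{n}$. So we let $G$ be the difference of two such
functions, and let $F$ be the solution of $F'-F=G$ that vanishes near
$-\infty$. Then $u=F(\psi)$ vanishes outside $E_{r_{1}}$, and the time integral
of (\ref{Global}) is the local formula. Since $F'$ is Lipschitz, no smoothing is
needed to make this rigorous.

Two classical cases illustrate the method.

\begin{example}\label{Elliptic}
Subtract from the fundamental solution of $-\Delta$ on $\mathbb{R}^{n}$ the
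paraboloid that touches it along $\{|x|=r\}$, and replace the result by zero
outside that sphere. The difference of two such functions is $C^{1,1}$ with
compact support, and testing against it compares the averages of a function
over two balls. This is Caffarelli's proof of the elliptic mean value theorem
\cite{Caffarelli}; see also Blank--Hao \cite{BH}. The idea of comparing two
radii by one $C^{1,1}$ test function is his.
\end{example}

\begin{example}\label{Euclid}
Let $\Psi$ be the backward heat kernel of $\mathbb{R}^{n}$ with pole
$(\bar{x},b)$. For $r_{1}=r$ and $r_{0}\searrow0$, our function becomes
$u=\Psi-r^{-n}(1+\psi_{(r)})$ in $E_{r}$. Away from the pole, it vanishes on
$\partial E_{r}$ together with its first derivatives. In $E_{r}$, it satisfies
\[
\Big(\pt+\Delta\Big)u=\frac{1}{r^{n}}\frac{|x-\bar{x}|^{2}}{4(b-t)^{2}}.
\]
Thus (\ref{Global}) integrates to Watson's mean value formula \cite{Watson}.
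(See Corollary~\ref{MeanValue}.)
\end{example}

The earlier proofs go as follows. The argument of \cite{EKNT}, which is related
to Ecker's for mean curvature flow \cite{Ecker}, replaces the characteristic
function of $E_{r}$ by a smooth function $\zeta(\psi_{(r)})$. The perturbed
version of $P_{\varphi,\Psi}(r)/r^{n}$ is differentiated in $r$ and integrated
again, and $\zeta$ is sent to the Heaviside function along a sequence chosen to
remove an error term. For Lipschitz $\Psi$, the calculation is repeated with
smooth approximations of $\psi$. For smooth kernels, Ni \cite{Ni} gives another
route, adapted from Fabes--Garofalo \cite{FG}, through surface integrals on
$\partial E_{r}$ and the coarea formula.

The closest argument to ours, and the shortest we know of that allows a
Lipschitz kernel, is Yokota's \cite[\S4]{Yokota} for the reduced-volume density.
(Kunikawa \cite{Kunikawa} adapts it to mean curvature flow.) Yokota works
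directly with the weak inequality, which avoids both the error term and the
approximation of $\psi$. We use the weak form and the product rule as he does.
His proof still needs $\zeta$, the perturbed quantity, its derivative in $r$,
and the Heaviside limit. All of these disappear here, because we average over
$r$ before doing anything else. Such averages have been evaluated before, in
order to rewrite a formula already proved; see \cite[Remark~3.5]{Ecker},
\cite[\S2]{Ni}, and \cite[\S4]{Yokota}. What we add is their use as the test
function.

One point in the statement needs care. In \cite{EKNT}, the radii are bounded by
a number $\bar{r}$ that one is free to decrease. For $\bar{r}\leq1$, our
Theorem~\ref{Main} is exactly \cite[Theorem~7]{EKNT}. For radii greater than
one, that statement is false if read literally (Example~\ref{Torus}), because a
boundary term need not vanish. We prove it for those radii under a condition
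that we also show to be necessary. Hence Theorem~\ref{Main} covers every flow,
kernel, and pair of radii for which the original assertion is true.

Section~\ref{Rigorous} contains the theorem and its complete proof. In
Section~\ref{Kernels}, the same calculation gives the mean value formula for
heat kernels. The Appendix (Section~\ref{Appendix}) discusses the condition on
large radii.

\section{The rigorous argument}\label{Rigorous}

Fix $-\infty<a<b<\infty$, a smooth family of complete metrics satisfying
(\ref{Flow}) on $[a,b]$, and a function $\Psi:\M\times[a,b)\to(0,\infty)$.
Define $\psi$, $\psi_{(r)}$, and $E_{r}\subseteq\M\times[a,b)$ as in
Section~\ref{Intro}, and let $E_{r}(s):=E_{r}\cap(\M\times\{s\})$. The following
hypotheses are those of \cite{EKNT}.

\begin{assumption}\label{A1}
For each $s\in(a,b)$, the restriction of $\Psi$ to $\M\times[a,s]$ is locally
Lipschitz.
\end{assumption}

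\begin{assumption}\label{A2}
For some compact $\Omega\subseteq\M$, the function $\Psi$ is bounded on
$(\M\setminus\Omega)\times[a,b)$.
\end{assumption}

\begin{assumption}\label{A3}
For some $\bar{r}>0$, one has $|\nabla\psi|^{2}\in L^{1}(E_{\bar{r}})$ and
$\int_{E_{\bar{r}}(s)}|\psi|\,d\mu\to0$ as $s\nearrow b$.
\end{assumption}

\begin{remark}\label{Compact}
Assumption~\ref{A3} persists when $\bar{r}$ decreases, and $\Psi$ is bounded off
$\Omega\times[\frac{a+b}{2},b)$. So as in \cite{EKNT}, we take $\bar{r}$ such
that $E_{\bar{r}}$ lies in a compact subset of $\M\times(a,b]$. Then
$E_{\bar{r}}$ has finite measure, and $\psi\in L^{1}(E_{\bar{r}})$ because the
integrals $\int_{E_{\bar{r}}(s)}|\psi|\,d\mu$ are bounded. In particular,
(\ref{DefP}) converges absolutely for $r\leq\bar{r}$ and $\varphi$ smooth on
$\M\times(a,b]$.
\end{remark}

We use only standard facts about locally Lipschitz functions $f$: they are
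differentiable almost everywhere, they obey the product rule and integration by
parts, and $\nabla[f]_{+}=\chi_{\{f>0\}}\nabla f$ almost everywhere
\cite[Lemma~7.6]{GT}.

\begin{remark}\label{Weak}
For $s\in(a,b)$ and Lipschitz $\xi$ with compact support in $\M\times(a,s]$, set
\[
I_{s}(\xi):=\int_{a}^{s}\!\!\int_{\M}\Big[\Big(\frac{\partial\psi}{\partial t}
+|\nabla\psi|^{2}+\trh\Big)\xi-\langle\nabla\psi,\nabla\xi\rangle\Big]\,d\mu\,dt.
\]
If $\Psi$ is smooth, then $I_{s}(\xi)=\int_{a}^{s}\!\int\mathcal{D}\xi\,d\mu\,dt$.
In general, the distributional inequality $\mathcal{D}\geq0$ means that
$I_{s}(\xi)\geq0$ for all $s$ and all smooth $\xi\geq0$ with compact support in
$\M\times(a,s)$. It extends to all Lipschitz $\xi\geq0$ as above. Indeed,
cutting off near $t=s$ and mollifying in charts approximates $\xi$ and
$\nabla\xi$ in $L^{1}$, while $I_{s}$ has locally bounded coefficients and
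contains no time derivative of $\xi$.
\end{remark}

\begin{theorem}[Ecker--Knopf--Ni--Topping]\label{Main}
Let $\Psi$ satisfy Assumptions~\ref{A1}--\ref{A3}, with $\bar{r}$ as in
Remark~\ref{Compact}. Let $\varphi$ be smooth on $\M\times(a,b]$, and let
$0<r_{0}<r_{1}\leq\bar{r}$. In case $r_{1}>1$, suppose also that
\begin{equation}
\liminf_{s\nearrow b}\Vol E_{\bar{r}}(s)=0. \label{Large}
\end{equation}
\begin{enumerate}
\item If $\Psi$ is smooth and $\mathcal{D}\in L^{1}(E_{\bar{r}})$, then
\begin{multline}
\frac{P_{\varphi,\Psi}(r_{1})}{r_{1}^{n}}-\frac{P_{\varphi,\Psi}(r_{0})}{r_{0}^{n}}\\
=-\int_{r_{0}}^{r_{1}}\frac{n}{r^{n+1}}\int_{E_{r}}\Big[\mathcal{D}\varphi
+\psi_{(r)}\Big(\frac{\partial\varphi}{\partial t}-\Delta\varphi\Big)\Big]
\,d\mu\,dt\,dr. \label{Equality}
\end{multline}
\item If $\mathcal{D}\geq0$ as a distribution and $\varphi\geq0$, then
\begin{multline}
\frac{P_{\varphi,\Psi}(r_{1})}{r_{1}^{n}}-\frac{P_{\varphi,\Psi}(r_{0})}{r_{0}^{n}}\\
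\leq-\int_{r_{0}}^{r_{1}}\frac{n}{r^{n+1}}\int_{E_{r}}
\psi_{(r)}\Big(\frac{\partial\varphi}{\partial t}-\Delta\varphi\Big)
\,d\mu\,dt\,dr. \label{Inequality}
\end{multline}
\end{enumerate}
\end{theorem}

\begin{proof}
Consider the function $F$ and its derivative given by
\[
F(y):=\int_{r_{0}}^{r_{1}}\frac{n}{r^{n+1}}[y+n\log r]_{+}\,dr,\qquad
F'(y)=\int_{r_{0}}^{r_{1}}\frac{n}{r^{n+1}}\chi_{\{y+n\log r>0\}}\,dr.
\]
The second integrand minus the first is the $r$-derivative of
$r^{-n}[y+n\log r]_{+}$, so
\begin{equation}
F'(y)-F(y)=r_{1}^{-n}[y+n\log r_{1}]_{+}-r_{0}^{-n}[y+n\log r_{0}]_{+}.
\label{ODE}
\end{equation}
Since $0\leq F'\leq r_{0}^{-n}$, it follows that both $F$ and $F'$ are
Lipschitz. Hence
\[
u:=F(\psi)\qquad\text{and}\qquad w:=F'(\psi)
\]
are nonnegative, locally Lipschitz, and zero outside $E_{r_{1}}$.

By (\ref{ODE}) and $\nabla[\psi_{(r)}]_{+}=\chi_{E_{r}}\nabla\psi$, the
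left-hand side of (\ref{Equality}) and (\ref{Inequality}) is
$\int p\varphi\,d\mu\,dt$, where
\[
p:=\langle\nabla\psi,\nabla(w-u)\rangle-(w-u)\trh.
\]
Both $p$ and $u$ are integrable, by Assumption~\ref{A3} and
Remark~\ref{Compact}. By Fubini's theorem, the right-hand side of
(\ref{Equality}) is
\[
-\int\Big[\mathcal{D}w\varphi
+u\Big(\frac{\partial\varphi}{\partial t}-\Delta\varphi\Big)\Big]\,d\mu\,dt,
\]
and that of (\ref{Inequality}) is the same without the term
$\mathcal{D}w\varphi$.

Now take $\xi=w\varphi$ in Remark~\ref{Weak}. Because
$w\,\partial\psi/\partial t=\partial u/\partial t$ and $w\nabla\psi=\nabla u$
almost everywhere, the integrand of $I_{s}(w\varphi)$ is
\begin{multline*}
\Big(\frac{\partial u}{\partial t}+\langle\nabla\psi,\nabla u\rangle+w\trh
-\langle\nabla\psi,\nabla w\rangle\Big)\varphi-\langle\nabla u,\nabla\varphi\rangle\\
=\Big(\frac{\partial u}{\partial t}+u\trh\Big)\varphi
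-\langle\nabla u,\nabla\varphi\rangle-p\varphi.
\end{multline*}
Move the derivatives from $u$ to $\varphi$, using $\pt d\mu=(\trh)\,d\mu$ and
the fact that $u$ has compact support in $\M\times(a,s]$. This gives
\begin{equation}
I_{s}(w\varphi)+\int_{a}^{s}\!\!\int_{\M}\Big[p\varphi
+u\Big(\frac{\partial\varphi}{\partial t}-\Delta\varphi\Big)\Big]\,d\mu\,dt
=\int_{\M\times\{s\}}u\varphi\,d\mu. \label{Key}
\end{equation}

It remains to let $s\nearrow b$. Since $|u-F(0)|\leq r_{0}^{-n}|\psi|$ and
$\varphi$ is bounded on $E_{\bar{r}}$, Assumption~\ref{A3} shows that
\begin{equation}
\int_{\M\times\{s\}}u\varphi\,d\mu=F(0)\int_{E_{\bar{r}}(s)}\varphi\,d\mu+o(1).
\label{Slice}
\end{equation}
If $r_{1}\leq1$, then $F(0)=0$; otherwise (\ref{Large}) applies. In either
case, the right-hand side of (\ref{Key}) tends to zero along a sequence
$s\nearrow b$. In case~(1), $I_{s}(w\varphi)\to\int\mathcal{D}w\varphi\,d\mu\,dt$
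because $w\varphi$ is bounded, which proves (\ref{Equality}). In case~(2),
$I_{s}(w\varphi)\geq0$, which proves (\ref{Inequality}).
\end{proof}

\section{The mean value formula for heat kernels}\label{Kernels}

To apply their theorem to a heat kernel, the authors of \cite[\S6]{EKNT} verify
Assumption~\ref{A3} using short-time asymptotics and a local gradient estimate.
They then evaluate $\lim_{r\searrow0}P_{\varphi,\Psi}(r)/r^{n}$ by a blow-up.
Identity (\ref{Key}) replaces all three steps, because its derivation used only
Assumption~\ref{A1} and the precompactness of $E_{r_{1}}$ in $\M\times(a,b]$.
(For a different derivation of the formula below, see \cite[\S3]{Ni}.)

\begin{corollary}\label{MeanValue}
Let $\Psi>0$ be a smooth solution of $(\pt+\Delta+\trh)\Psi=0$ on
$\M\times[a,b)$ such that $\Psi(\cdot,s)\,d\mu\to\delta_{\bar{x}}$ as
distributions when $s\nearrow b$. Suppose that $E_{r_{1}}$ lies in a compact
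subset of $\M\times(a,b]$. Then Assumption~\ref{A3} holds with $\bar{r}=r_{1}$,
and every smooth $\varphi$ on $\M\times(a,b]$ satisfies
\[
\varphi(\bar{x},b)=\frac{P_{\varphi,\Psi}(r_{1})}{r_{1}^{n}}
+\int_{0}^{r_{1}}\frac{n}{r^{n+1}}\int_{E_{r}}\psi_{(r)}
\Big(\frac{\partial\varphi}{\partial t}-\Delta\varphi\Big)\,d\mu\,dt\,dr.
\]
\end{corollary}

\begin{proof}
For fixed $s<b$, the function $\Psi$ is bounded on $\M\times[a,s]$, so $E_{r}$
misses that set for all small $r$. Hence (\ref{Key}) also holds with $r_{0}=0$.
Here $I_{s}=0$, $w=[\Psi-r_{1}^{-n}]_{+}$, and
\[
u=w-r_{1}^{-n}[\psi_{(r_{1})}]_{+},\qquad
p=r_{1}^{-n}\big(|\nabla\psi|^{2}-\psi_{(r_{1})}\trh\big)\chi_{E_{r_{1}}}.
\]
The inequality $\min\{z,1\}+[\log z]_{+}\leq2\sqrt{z}$, applied to
$z=r_{1}^{n}\Psi$, gives
\begin{equation}
0\leq\Psi-u\leq2r_{1}^{-n/2}\sqrt{\Psi}. \label{Root}
\end{equation}

Let $K\subseteq\M$ be compact, and let $B$ be a small open ball about $\bar{x}$.
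On the time slice $t=s$, the Cauchy--Schwarz inequality gives
\[
\int_{K}\sqrt{\Psi}\,d\mu\leq\Big(\Vol(B)\int_{B}\Psi\,d\mu\Big)^{1/2}
+\Big(\Vol(K)\int_{K\setminus B}\Psi\,d\mu\Big)^{1/2}.
\]
The upper limit of the right-hand side as $s\nearrow b$ is at most
$(\Vol_{g(b)}B)^{1/2}$, which is arbitrarily small. So
$\sqrt{\Psi(\cdot,s)}\to0$ in $L_{\mathrm{loc}}^{1}$. Since
$|\psi|\leq C\sqrt{\Psi}$ on $E_{r_{1}}$, this proves the limit in
Assumption~\ref{A3}. Choose $\eta\in C_{c}^{\infty}(\M)$ equal to $1$ at
$\bar{x}$ and on every slice of $E_{r_{1}}$. Then (\ref{Root}) yields
\[
\int_{\M\times\{s\}}u\varphi\,d\mu
=\int_{\M\times\{s\}}\Psi\eta\varphi\,d\mu+o(1)\longrightarrow\varphi(\bar{x},b).
\]

In particular, $|\psi|$ and $u$ have bounded integrals over the slices of
$E_{r_{1}}$, so both lie in $L^{1}(E_{r_{1}})$. Identity (\ref{Key}) with
$\varphi\equiv1$ now bounds
$\int_{E_{r_{1}}\cap\{t\leq s\}}|\nabla\psi|^{2}\,d\mu\,dt$ independently of
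$s$, which completes the verification of Assumption~\ref{A3}. For general
$\varphi$, let $s\nearrow b$ in (\ref{Key}) and apply Fubini's theorem.
\end{proof}

\section{Appendix: radii greater than one}\label{Appendix}

Assumption~\ref{A3} controls $\psi$ on the final time slices, whereas the
boundary term involves $\psi+n\log r$. When $r>1$, the difference matters unless
the slices have small volume. They do for the heat kernels and reduced-volume
densities studied in \cite{EKNT}, so the applications there are unaffected. In
general, one has the following.

\begin{proposition}\label{Sharp}
Assume the hypotheses of either part of Theorem~\ref{Main}, omitting
(\ref{Large}), and let $r_{1}>1$.
\begin{enumerate}
\item The corresponding formula, (\ref{Equality}) or (\ref{Inequality}), holds
once the term
\[
F(0)\,\liminf_{s\nearrow b}\int_{E_{\bar{r}}(s)}\varphi\,d\mu
\]
is added to its right-hand side.
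\item If (\ref{Large}) fails, then the formula without that term fails for
$\varphi=e^{k(t-b)}$ and all large $k$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), combine (\ref{Key}) with (\ref{Slice}) and let $s\nearrow b$ along a
sequence that realizes the lower limit.

For (2), let $k\to\infty$. By dominated convergence, the left-hand side of the
formula tends to zero, as does the term containing $\mathcal{D}$ in
(\ref{Equality}). The remaining term on the right is
\[
-\int_{a}^{b}ke^{k(t-b)}\Big(\int_{\M\times\{t\}}u\,d\mu\Big)\,dt.
\]
By (\ref{Slice}) with $\varphi\equiv1$, its upper limit is at most
$-F(0)\liminf_{s\nearrow b}\Vol E_{\bar{r}}(s)$. This is negative, because
$F(0)>0$ when $r_{1}>1$.
\end{proof}

Condition (\ref{Large}) does not follow from the other hypotheses.

\begin{example}\label{Torus}
Let $\M$ be a fixed flat torus of unit volume, and take $[a,b]=[-2,0]$,
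$\Psi=e^{t}$, and $\bar{r}=e^{1/n}$. Then $E_{\bar{r}}=\M\times(-1,0)$ and
$\mathcal{D}\equiv1$. Assumptions~\ref{A1}--\ref{A3} and the requirement of
Remark~\ref{Compact} all hold, and $P_{\varphi,\Psi}\equiv0$. But for
$\varphi\equiv1$, $r_{0}=1$, and $r_{1}=\bar{r}$, the right-hand side of
(\ref{Equality}) is
\[
-\int_{1}^{\bar{r}}\frac{n}{r^{n+1}}\,n\log r\,dr=\frac{2}{e}-1\neq0.
\]
\end{example}

\end{document}
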